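\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ssum}{\sum\nolimits^{*}}

\begin{document}

\title[A short proof for fractional Zakharov-Kuznetsov equations]
{A short proof of local well-posedness for fractional Zakharov-Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Schippa's theorem that the fractional
Zakharov-Kuznetsov equations are locally well-posed in $H^s(\R^n)$ for
$s>\frac{n+3}{2}-a$. It rests on a convexity property of the resonance function
and on H\"older continuity in time. Strichartz estimates, $U^p$-/$V^p$-spaces and
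$X^{s,b}$-spaces are not used. The periodic results follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions to the Cauchy problem
\begin{equation}
\label{eq:fZK}
\left\{\begin{array}{rl}
\partial_t u+\partial_{x_1}(-\Delta)^{a/2}u&=u\,\partial_{x_1}u,
 \quad (t,x)\in\R\times\K^n,\\
u(0)&=u_0\in H^s(\K^n),
\end{array}\right.
\end{equation}
with $n\ge2$, $1\le a\le 2$, and $\K=\R$ or $\K=\T=\R/2\pi\Z$. The family runs
from a higher-dimensional Benjamin-Ono equation at $a=1$ (cf. \cite{PS,HLRRW}) to
the Zakharov-Kuznetsov equation at $a=2$ (cf. \cite{ZK}).

Following \cite{S}, we call \eqref{eq:fZK} locally well-posed in $H^s$ if for each
$R>0$ there is $T>0$ with two properties. First, $H^\infty$-data in
$B_R=\{\|u_0\|_{H^s}\le R\}$ have solutions in $C([0,T],H^\infty)$. Second, the
solution map has a unique continuous extension $B_R\to C([0,T],H^s)$.

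For $s>\frac n2+1$ this is classical \cite{BS,Kato}. For $\K=\R$ and $a=1$,
Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} reached $s>\frac53$ in
the plane and $s>\frac{n+1}2$ for $n\ge3$, and showed that the solution map is not
$C^2$. For $a=2$ Picard iteration is available \cite{GH,MP}, and it reaches much
lower regularities than those considered here \cite{Kin,HK}. Our purpose is to
give a short proof of the following result, which for $a<2$ is the main theorem of
Schippa \cite[Theorem~1.1]{S}.

\begin{theorem}
\label{thm:R}
Let $\K=\R$, $n\ge 2$ and $1\le a\le2$. The problem \eqref{eq:fZK} is locally
well-posed in $H^s(\R^n)$ for every $s>\frac{n+3}{2}-a$.
\end{theorem}

The proof in \cite{S} is the only one we know that covers all $n\ge2$ and
$1\le a<2$. It combines bilinear Strichartz estimates with a case analysis of group
velocities for $n=2$, and with dispersive and linear Strichartz estimates for
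$n\ge3$. These are transferred to short-time $U^2$-, $V^2$- and $DU^2$-spaces by
means of the duality and interpolation theory of such spaces (see \cite{S26} for a
recent use of this framework). We replace all of this by one estimate for free
solutions and a telescoping sum.

To describe the argument, let $\varphi(\xi)=\xi_1|\xi|^a$ and
$\widehat{S(t)f}=e^{-it\varphi}\hat f$. For $M\in2^{\mathbb N_0}$ let $P_M$ be the
sharp Fourier projection to $A_M$, where $A_1=\{|\xi|\le1\}$ and
$A_M=\{M/2<|\xi|\le M\}$ for $M\ge2$. We also put $A_{1/2}=\emptyset$. The set
$\Gamma=\{(\xi,\eta,\zeta):\xi+\eta+\zeta=0\}$ carries the permutation invariant
measure $d\xi\,d\eta$. For a symbol $b$ on $\Gamma$ let
\[
\Lambda_b(f_1,f_2,f_3)=\int_\Gamma b(\xi,\eta,\zeta)
 \hat f_1(\xi)\hat f_2(\eta)\hat f_3(\zeta).
\]
Whenever a dyadic triple $\mathbf N=(N_1,N_2,N_3)$ is given, we write
\[
K=\min_jN_j,\qquad N=\max_jN_j,\qquad
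\Gamma_{\mathbf N}=\Gamma\cap(A_{N_1}\times A_{N_2}\times A_{N_3}),
\]
and $\|b\|_{\mathbf N}$ denotes the supremum of $|b|$ on $\Gamma_{\mathbf N}$.
Dispersion enters only through the next estimate.

\begin{proposition}
\label{prop:free}
Let $0<\beta<\frac12$ and $\gamma=1-\beta$. If $f_j=P_{N_j}f_j\in L^2(\R^n)$ and
$J$ is an interval with $|J|\le1$, then
\begin{equation}
\label{eq:free}
\Big|\int_J\Lambda_b(S(t)f_1,S(t)f_2,S(t)f_3)\,dt\Big|
\lesssim |J|^\gamma K^{\frac n2-\beta}N^{-a\beta}\,\|b\|_{\mathbf N}
\prod_{j=1}^3\|f_j\|_{L^2}.
\end{equation}
\end{proposition}

This is proved in Section \ref{sec:free} by the Cauchy-Schwarz method
(cf. \cite{KPV}, and \cite{COS} for a version in the spatial frequencies alone).
Separated frequencies are treated by the usual transversality \cite{B,S}. For
comparable frequencies we use that the resonance function is concave or convex in
the transverse variables, once the frequency with the largest first component is
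fixed. This settles all dimensions at once.

Since $\gamma>\frac12$, estimate \eqref{eq:free} extends to functions $u$ whose
profile $S(-t)u(t)$ is $\gamma$-H\"older continuous in time. This is Young's
argument \cite{Y}, also known as the sewing lemma \cite{G04}. It was used to solve
dispersive equations by contraction in \cite{G12,CG,CGLLO}. Here we combine it with
energy estimates and frequency dependent time scales, an idea taken from
\cite{KTz,KTa,IKT}. By \eqref{eq:free}, a low frequency changes the profile at
frequency $N$ in time $h$ by the relative amount $N^{1-a\beta}h^\gamma$. Hence we
measure H\"older continuity on the scale $h\sim N^{-(1-a\beta)/\gamma}$. As
$\beta\uparrow\frac12$ this becomes the scale $N^{a-2}$ of \cite{Guo,S}.

The norms are introduced in Section \ref{sec:spaces}. As in \cite{IKT,S}, they are
controlled by a nonlinear estimate (Section \ref{sec:nonlinear}) and an energy
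estimate (Section \ref{sec:energy}). Because \eqref{eq:free} allows any bounded
symbol, the commutator estimates reduce to the familiar symmetrization of a
multiplier. Both estimates gain a power of $T$, so no rescaling to small data is
needed. Continuous dependence is obtained in Section \ref{sec:proof} from frequency
weights, in the spirit of \cite{KTz,Tao}. The only result we quote is the classical
existence theorem for smooth data.

Section \ref{sec:T}, which is not needed for Theorem \ref{thm:R}, adapts the proof
to the torus. Let $H^{s,0}$ be the Sobolev space with weight
$(1+\xi_1^2)^{s/2}$.

\begin{theorem}
\label{thm:T}
Let $\K=\T$, $n\ge2$, $1\le a\le2$ and $s>\frac{n+1}2$. The problem \eqref{eq:fZK}
is locally well-posed in $H^s(\T^n)$. If $n=a=2$, the same holds in
$H^{s,0}(\T^2)$.
\end{theorem}

This contains the periodic theorem of \cite{S}. For lower regularities in
$H^s(\T^2)$ when $a=2$, see \cite{KS}.

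\section{Trilinear estimates for free solutions}
\label{sec:free}

Let $\Omega=\varphi(\xi)+\varphi(\eta)+\varphi(\zeta)$ be the resonance function
on $\Gamma$.

\begin{lemma}
\label{lem:res}
Let $0<\beta<\frac12$ and let $g_1,g_2,g_3\in L^2(\R^n)$ be nonnegative. Then
\[
\int_{\Gamma_{\mathbf N}}(1+|\Omega|)^{-\beta}g_1(\xi)g_2(\eta)g_3(\zeta)
\lesssim K^{\frac n2-\beta}N^{-a\beta}\prod_{j=1}^3\|g_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality to the factors $g_1g_2$ and
$(1+|\Omega|)^{-\beta}g_3$. The contribution of a set
$E\subseteq\Gamma_{\mathbf N}$ then obeys the claimed bound provided that
\begin{equation}
\label{eq:slice}
\sup_\zeta\int_{\{\xi\,:\,(\xi,-\xi-\zeta,\zeta)\in E\}}
(1+|\Omega|)^{-2\beta}\,d\xi\lesssim K^{n-2\beta}N^{-2a\beta}.
\end{equation}
This is trivial for $N\le32$, so let $N>32$. Since $2\beta<1$, we have
\begin{equation}
\label{eq:1d}
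\int_{-L}^L|r-r_0|^{-2\beta}dr\lesssim L^{1-2\beta},\qquad
\int_0^L|1-r/r_0|^{-2\beta}dr\lesssim L,
\end{equation}
uniformly in $r_0\in\R$ and $r_0>0$, respectively. The second bound follows from
the first if $r_0\le2L$, and otherwise its integrand is at most $2$.

\emph{Separated frequencies: $K\le N/32$.} By symmetry let $N_1=K$ and $N_3=N$.
Take $E=\Gamma_{\mathbf N}$ and fix $\zeta\in A_N$. For $|\xi|\le K$ we have
$|\eta|\ge N/4$. As $\partial_1\varphi(\xi)=|\xi|^a+a\xi_1^2|\xi|^{a-2}$ lies
between $|\xi|^a$ and $3|\xi|^a$,
\[
-\frac{\partial\Omega}{\partial\xi_1}
=\partial_1\varphi(\eta)-\partial_1\varphi(\xi)\ge(N/4)^a-3K^a\gtrsim N^a .
\]
On each chord of the ball $\{|\xi|\le K\}$ parallel to $e_1$ we therefore have
$|\Omega|\gtrsim N^a|\xi_1-r_0|$, where $\xi_1=r_0$ minimizes $|\Omega|$ on the
chord. The first bound in \eqref{eq:1d} and integration in the other $n-1$
variables give \eqref{eq:slice}.

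\emph{Comparable frequencies: $K>N/32$.} By symmetry it suffices to treat the set
$E$ where $|\xi_1|,|\eta_1|\le|\zeta_1|$. Fix $\zeta\in A_{N_3}$, so that
$|\zeta|\sim N$. We may assume $\zeta_1\ne0$, since otherwise the domain in
\eqref{eq:slice} is a null set. On $E$ we can write
\[
\xi=-\lambda\zeta+r\omega,\qquad \eta=-(1-\lambda)\zeta-r\omega,\qquad
d\xi=|\zeta_1|\,r^{n-2}\,d\lambda\,dr\,d\omega,
\]
where $0\le\lambda\le1$, $0\le r\le2N$, and $\omega$ is a unit vector orthogonal
to $e_1$. (For $n=2$, $d\omega$ is counting measure on $\{\pm e_2\}$.) Then
$\Omega=\zeta_1G(r)$ with
\[
G(r)=|\zeta|^a-\lambda\,|\lambda\zeta-r\omega|^a
-(1-\lambda)\,|(1-\lambda)\zeta+r\omega|^a .
\]
Because $a\ge1$, the function $G$ is concave, tends to $-\infty$ as $r\to\infty$,
and satisfies
\[
G(0)=\big(1-\lambda^{1+a}-(1-\lambda)^{1+a}\big)|\zeta|^a
\ge2\lambda(1-\lambda)|\zeta|^a .
\]
So for $0<\lambda<1$ it has a zero $r_0>0$. By concavity, $G$ lies above the line
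$G(0)(1-r/r_0)$ on $[0,r_0]$ and below it on $[r_0,\infty)$. Thus
\[
|\Omega|\gtrsim|\zeta_1|\,N^a\lambda(1-\lambda)\,|1-r/r_0| .
\]
By the second bound in \eqref{eq:1d}, the integral in \eqref{eq:slice} is at most
a constant times
\[
|\zeta_1|^{1-2\beta}N^{n-1-2a\beta}\int_0^1(\lambda(1-\lambda))^{-2\beta}d\lambda
\lesssim N^{n-2\beta}N^{-2a\beta}.
\]
Since $K\sim N$, this is \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Integrate in time first. For $|J|\le1$,
\begin{equation}
\label{eq:time}
\Big|\int_Je^{-it\Omega}dt\Big|\le\min(|J|,2/|\Omega|)
\lesssim|J|^\gamma(1+|\Omega|)^{-\beta}.
\end{equation}
Now apply Lemma \ref{lem:res} to $g_j=|\hat f_j|$.
\end{proof}

\section{Function spaces}
\label{sec:spaces}

Fix $s>\frac{n+3}2-a$. For $0<\beta<\frac12$ put
\[
\gamma=1-\beta,\qquad \theta=\frac{1-a\beta}{1-\beta}\in(0,1],\qquad
\sigma=\frac n2-\beta+\theta .
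\]
As $\beta\uparrow\frac12$ we have $\sigma\to\frac{n+3}2-a$, so we can fix
$\beta\in(\frac14,\frac12)$ with $\sigma<s$. From now on implicit constants depend
only on $n,a,s,\beta$.

Let $0<T\le1$ and $h_M=TM^{-\theta}$. We call $u$ \emph{smooth} if it is
real-valued and belongs to $C^1([0,T],H^\infty)$. For smooth $u$ with profile
$f(t)=S(-t)u(t)$ define
\[
[u]_M=\sup_{\substack{t,t'\in[0,T]\\0<t'-t\le h_M}}
\frac{\|P_M(f(t')-f(t))\|_{L^2}}{((t'-t)/h_M)^\gamma},\qquad
\|u\|_M=\sup_{t\in[0,T]}\|P_Mu(t)\|_{L^2}+[u]_M .
\]
A \emph{weight} is a function $m:2^{\mathbb N_0}\to(0,\infty)$ with
$m(M)\le m(2M)\le2^{s+2n}m(M)$. Set
\[
\|u\|_{F_m(T)}^2=\sum_Mm(M)^2\|u\|_M^2,\qquad
\|\phi\|_{H_m}^2=\sum_Mm(M)^2\|P_M\phi\|_{L^2}^2 .
\]
For smooth $u$ we have $\sup_t\|u(t)\|_{H_m}\le\|u\|_{F_m(T)}<\infty$. When
$m(M)=M^s$ we write $F^s(T)$ for $F_m(T)$, and we use $\|\cdot\|_{H_m}$ as the
norm of $H^s$.

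Observe that $\|u\|_{F^s(T)}$ is a norm, independent of $T$, of the function
$f(T\,\cdot)$ on $[0,1]$. This norm is dominated by that of $C^1([0,1],H^{s+1})$,
and in that space $f(T\,\cdot)$ depends continuously on $T\ge0$. Hence
\begin{equation}
\label{eq:cont}
T\mapsto\|u\|_{F^s(T)}\text{ is continuous, and }
\lim_{T\to0}\|u\|_{F^s(T)}=\|u(0)\|_{H^s}.
\end{equation}

Next, Proposition \ref{prop:free} is transferred to these norms.

\begin{proposition}
\label{prop:tri}
Let $u_1,u_2,u_3$ be smooth, let $1\le M\le N$, and let $I\subseteq[0,T]$ be an
interval with $|I|\le h_M$. Then
\[
\Big|\int_I\Lambda_b(P_{N_1}u_1,P_{N_2}u_2,P_{N_3}u_3)\,dt\Big|
\lesssim T^\gamma\Big(\frac{|I|}{h_M}\Big)^\gamma
\frac{K^{\sigma-\theta}\,\|b\|_{\mathbf N}}{M^\theta N^{1-\theta}}
\prod_{j=1}^3\|u_j\|_{N_j}.
\]
\end{proposition}

\begin{proof}
Normalize $\|b\|_{\mathbf N}=\|u_j\|_{N_j}=1$. Put
$B=K^{\frac n2-\beta}N^{-a\beta}$ and $f_j(t)=S(-t)P_{N_j}u_j(t)$.

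Suppose first that $|I|\le h_N$. For an interval $J\subseteq I$ and $\tau\in I$
let
\[
X_J(\tau)=\int_J\Lambda_b\big(S(t)f_1(\tau),S(t)f_2(\tau),S(t)f_3(\tau)\big)\,dt .
\]
Since $h_N\le h_{N_j}$, Proposition \ref{prop:free} and trilinearity give
\[
|X_J(\tau)|\lesssim B|J|^\gamma,\qquad
|X_J(\tau)-X_J(\tau')|\lesssim B|J|^\gamma(|\tau-\tau'|/h_N)^\gamma .
\]
Divide $I$ into $2^k$ equal intervals $J$ and set $R_k=\sum_JX_J(\min J)$. The
form $\Lambda_b$ is bounded on $L^2\times L^2\times H^n$ for bounded $b$, and the
$f_j$ are uniformly continuous with values in $H^n$. So $R_k$ converges to the
integral we want to estimate. If $J^+$ denotes the right half of $J$, then
\[
|R_{k+1}-R_k|=\Big|\sum_J\big(X_{J^+}(\min J^+)-X_{J^+}(\min J)\big)\Big|
\lesssim2^{k(1-2\gamma)}B|I|^\gamma .
\]
As $\gamma>\frac12$ and $|R_0|\lesssim B|I|^\gamma$, the integral is
$O(B|I|^\gamma)$.

In general, divide $I$ into $\ell=\lceil(N/M)^\theta\rceil$ equal intervals. Each
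has length at most $h_N$, so the integral is bounded by a constant times
\[
\ell B(|I|/\ell)^\gamma\lesssim K^{\sigma-\theta}N^{-a\beta}(N/M)^{\theta\beta}\,
T^\gamma M^{-\theta\gamma}(|I|/h_M)^\gamma .
\]
This is the claim, because $(\theta-a)\beta=\theta-1$ and $\beta+\gamma=1$.
\end{proof}

The set $\Gamma_{\mathbf N}$ is empty unless the two largest $N_j$ differ by a
factor of at most $2$. We write $\sum^*$ for sums over such triples.

\begin{lemma}
\label{lem:sum}
For smooth $v,w$ and any weight $m$,
\begin{align}
\label{eq:sum1}
\ssum m(N_1)m(N_2)N_3^\sigma\,\|v\|_{N_1}\|v\|_{N_2}\|w\|_{N_3}
&\lesssim\|v\|_{F_m(T)}^2\|w\|_{F^s(T)},\\
\label{eq:sum2}
\ssum m(N)^2K^\sigma\,\|v\|_{N_1}\|v\|_{N_2}\|v\|_{N_3}
&\lesssim\|v\|_{F_m(T)}^2\|v\|_{F^s(T)} .
\end{align}
\end{lemma}

\begin{proof}
Given $N_3$ and one of $N_1,N_2$, there are $O(\log(2N_3))$ choices for the other.
By $2xy\le x^2+y^2$, the left side of \eqref{eq:sum1} is at most a constant times
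\[
\|v\|_{F_m(T)}^2\sum_{N_3}N_3^\sigma\log(2N_3)\|w\|_{N_3}.
\]
Since $\sigma<s$, this proves \eqref{eq:sum1}. In \eqref{eq:sum2} we may assume
$N_3=K$ by symmetry. Then $m(N)^2\lesssim m(N_1)m(N_2)$, and \eqref{eq:sum1}
applies.
\end{proof}

\section{Nonlinear estimates}
\label{sec:nonlinear}

Solutions and their differences are treated together. In this section and the
next, $v$ and $w$ are smooth functions with
\begin{equation}
\label{eq:lin}
\partial_tv+\partial_{x_1}(-\Delta)^{a/2}v=\tfrac12\partial_{x_1}(vw),
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(A)] $w=v$, and $m$ is any weight;
\item[(B)] $w$ is arbitrary, and $m\equiv1$.
\end{itemize}
Case (A) is equation \eqref{eq:fZK}. The difference $v=u_1-u_2$ of two solutions
falls under (B) with $w=u_1+u_2$.

\begin{proposition}
\label{prop:nonlinear}
In both cases,
\[
\sum_Mm(M)^2[v]_M^2\lesssim T^\gamma\|w\|_{F^s(T)}\|v\|_{F_m(T)}^2 .
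\]
\end{proposition}

\begin{proof}
Let $I=[t,t']\subseteq[0,T]$ with $|I|\le h_M$, and let
$g=P_M(S(-t')v(t')-S(-t)v(t))$. By \eqref{eq:lin} and Plancherel's theorem,
\[
\|g\|_{L^2}^2=\frac12\int_I\int S(\tau)g\;\partial_{x_1}(vw)\,dx\,d\tau
=c\int_I\Lambda_{\xi_1}(S(\tau)g,v,w)\,d\tau
\]
with a constant $c=c(n)\in\mathbb C$. The free solution $S(\tau)g$ has a constant
profile, so $\|S(\cdot)g\|_M=\|g\|_{L^2}$. Decompose $v$ and $w$ dyadically and
apply Proposition \ref{prop:tri} with $N_1=M$ and $\|b\|_{\mathbf N}\le M$. Since
$(M/N)^{1-\theta}K^{\sigma-\theta}\le K^\sigma$, we obtain
\[
[v]_M\lesssim T^\gamma\ssum K^\sigma\|v\|_{N_2}\|w\|_{N_3},
\]
where the sum is restricted to $N_1=M$. Multiply by
$m(M)^2[v]_M\le m(N)^2\|v\|_{N_1}$ and sum over $M$. The claim follows from
\eqref{eq:sum2} in case (A), and from \eqref{eq:sum1} and $K\le N_3$ in case (B).
\end{proof}

\section{Energy estimates}
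\label{sec:energy}

\begin{proposition}
\label{prop:energy}
In both cases,
\[
\sum_Mm(M)^2\sup_{t\in[0,T]}\|P_Mv(t)\|_{L^2}^2
\lesssim\|v(0)\|_{H_m}^2+T^\gamma\|w\|_{F^s(T)}\|v\|_{F_m(T)}^2 .
\]
\end{proposition}

\begin{proof}
Choose even functions $\chi_M$ with Lipschitz constant $O(1/M)$ such that
$1_{A_M}\le\chi_M\le1_{A_{M/2}\cup A_M\cup A_{2M}}$. The functions
$q_M(\xi)=\xi_1\chi_M(\xi)$ are odd and Lipschitz, uniformly in $M$. Let
$E_M(t)=\int\chi_M|\hat v(t)|^2d\xi$. Then
\[
\|P_Mv(t)\|_{L^2}^2\lesssim E_M(t),\qquad
\sum_Mm(M)^2E_M(0)\lesssim\|v(0)\|_{H_m}^2 .
\]
As $v$ and $w$ are real, \eqref{eq:lin} gives
$E_M'=c'\Lambda_{q_M(\xi)}(v,v,w)$ with $c'=c'(n)\in\mathbb C$. By symmetry, the
symbol $q_M(\xi)$ may be replaced by
\[
b_M=\begin{cases}
\frac13\big(q_M(\xi)+q_M(\eta)+q_M(\zeta)\big)&\text{in case (A)},\\[2pt]
\frac12\big(q_M(\xi)+q_M(\eta)\big)&\text{in case (B)}.
\end{cases}
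\]
Proposition \ref{prop:tri}, applied on the scale $h_1=T$ with $I=[0,t]$, yields
\begin{equation}
\label{eq:energy}
\sup_{t\in[0,T]}|E_M(t)-E_M(0)|\lesssim T^\gamma\ssum
\frac{K^{\sigma-\theta}}{N^{1-\theta}}\,\|b_M\|_{\mathbf N}\,
\|v\|_{N_1}\|v\|_{N_2}\|w\|_{N_3}.
\end{equation}
On $\Gamma$ we have
$|q_M(\xi)+q_M(\eta)|=|q_M(\xi)-q_M(\xi+\zeta)|\lesssim|\zeta|$ and
$|q_M(\zeta)|\le|\zeta|$. Thus $\|b_M\|_{\mathbf N}\lesssim N_3$, and in case (A)
the symmetry of $b_M$ improves this to $\|b_M\|_{\mathbf N}\lesssim K$. Moreover,
$b_M$ vanishes on $\Gamma_{\mathbf N}$ unless $M$ is within a factor $2$ of some
$N_j$. Using $\theta\le1$ and $\theta\le\sigma$, we get
\[
\frac{K^{\sigma-\theta}}{N^{1-\theta}}\sum_Mm(M)^2\|b_M\|_{\mathbf N}\lesssim
\begin{cases}
m(N)^2K^\sigma&\text{in case (A)},\\
N_3^\sigma&\text{in case (B)}.
\end{cases}
\]
Now multiply \eqref{eq:energy} by $m(M)^2$, sum over $M$, and apply
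Lemma \ref{lem:sum}.
\end{proof}

\section{Proof of Theorem \ref{thm:R}}
\label{sec:proof}

Like \cite{S}, we start from the classical existence theorem given by the energy
method (cf. \cite{BS,Kato}), in which the skew-adjoint dispersive term plays no
role:
\begin{quote}
For real $u_0\in H^\infty(\K^n)$, the problem \eqref{eq:fZK} has a unique maximal
solution $u\in C^1([0,T^*),H^\infty)$. If $T^*<\infty$, then $\|u(t)\|_{H^r}$ is
unbounded on $[0,T^*)$ for every $r>\frac n2+1$.
\end{quote}

Adding Propositions \ref{prop:nonlinear} and \ref{prop:energy} gives, in cases (A)
and (B),
\[
\|v\|_{F_m(T)}^2\le C\|v(0)\|_{H_m}^2+CT^\gamma\|w\|_{F^s(T)}\|v\|_{F_m(T)}^2,
\]
with $C\ge1$ independent of $m$ and $T$. Given $R>0$, choose $T_R\in(0,1]$ with
$8C^2RT_R^\gamma\le1$. Absorbing the last term, we see that for $T\le T_R$
\begin{equation}
\label{eq:absorb}
\|w\|_{F^s(T)}\le4CR\quad\Longrightarrow\quad
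\|v\|_{F_m(T)}\le2C\|v(0)\|_{H_m}.
\end{equation}

\emph{A priori bounds.} Let $u_0\in B_R\cap H^\infty$, $T\le T_R$ and $T<T^*$. By
\eqref{eq:absorb} with $v=w=u$ and $m(M)=M^s$, the bound $\|u\|_{F^s(T)}\le4CR$
implies $\|u\|_{F^s(T)}\le2CR$. By \eqref{eq:cont}, the latter holds for all such
$T$. So \eqref{eq:absorb} applies with every weight, and
\begin{equation}
\label{eq:apriori}
\sup_{t\in[0,T]}\|u(t)\|_{H_m}\le2C\|u_0\|_{H_m}.
\end{equation}
The choice $m(M)=M^{s+2n}$ shows that $T^*>T_R$. From now on $T=T_R$.

\emph{Extension of the solution map.} Let $u_1,u_2$ be the solutions with data
$\phi_1,\phi_2\in B_R\cap H^\infty$. Since $\|u_1+u_2\|_{F^s(T)}\le4CR$, case (B)
of \eqref{eq:absorb} gives
\[
\sup_{t\in[0,T]}\|u_1(t)-u_2(t)\|_{L^2}\le2C\|\phi_1-\phi_2\|_{L^2}.
\]
Let $L\ge1$. We use this bound for the frequencies $M\le L$. For $M>L$ we use
\eqref{eq:apriori} with the weight $m_L(M)=M^s\min(1,M/L)$. The result is
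\[
\sup_{t\in[0,T]}\|u_1(t)-u_2(t)\|_{H^s}\lesssim L^s\|\phi_1-\phi_2\|_{L^2}
+\|\phi_1\|_{H_{m_L}}+\|\phi_2\|_{H_{m_L}} .
\]
Now let $u_0\in B_R$ be arbitrary and suppose $\|\phi_j-u_0\|_{H^s}\le\delta$ for
$j=1,2$. The right side is then $O(L^s\delta+\|u_0\|_{H_{m_L}})$. By dominated
convergence, $\|u_0\|_{H_{m_L}}\to0$ as $L\to\infty$. Choosing first $L$ and then
$\delta$, we see that the solution map on the dense subset $B_R\cap H^\infty$ has
oscillation zero at every point of $B_R$. As $C([0,T],H^s)$ is complete, the map
has a unique continuous extension to $B_R$. The functions so obtained solve
\eqref{eq:fZK} in the sense of distributions, because $u\mapsto u^2$ is continuous
from $L^2$ to $L^1$. \qed

\section{Periodic solutions}
\label{sec:T}

On the torus, frequency integrals become sums over $\Z^n$. In
Sections \ref{sec:spaces}--\ref{sec:proof} the value of $a$ entered only through
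the right side of \eqref{eq:free}, and \eqref{eq:free} was used only for
$|J|\le h_N$. Suppose we know that for $|J|\le1/N$
\begin{equation}
\label{eq:freeT}
\Big|\int_J\Lambda_b(S(t)f_1,S(t)f_2,S(t)f_3)\,dt\Big|
\lesssim|J|^\gamma K^{\frac n2-\beta}N^{-\beta}\,\|b\|_{\mathbf N}
\prod_{j=1}^3\|f_j\|_{L^2}.
\end{equation}
Then those sections apply with $\theta=1$ and $\sigma=\frac n2+1-\beta$, and they
give local well-posedness for $s>\frac{n+1}2$. For $|J|\le1/N$ the factor
$1+|\Omega|$ in \eqref{eq:time} can be replaced by $N+|\Omega|$. So
\eqref{eq:freeT} follows from
\begin{equation}
\label{eq:resT}
\sum_{\Gamma_{\mathbf N}}(N+|\Omega|)^{-\beta}g_1(\xi)g_2(\eta)g_3(\zeta)
\lesssim K^{\frac n2-\beta}N^{-\beta}\prod_{j=1}^3\|g_j\|_{\ell^2},
\end{equation}
where $g_j\ge0$ is supported in $A_{N_j}\cap\Z^n$.

\subsection{Proof of Theorem \ref{thm:T} in isotropic spaces}
Define $G_j:\R^n\to[0,\infty)$ to be $g_j(k)$ on the ball of radius $\frac14$
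around each $k\in\Z^n$, and zero elsewhere. It is supported in
$A_{N_j/2}\cup A_{N_j}\cup A_{2N_j}$, and $\|G_j\|_{L^2}\sim\|g_j\|_{\ell^2}$.
Starting from a lattice point of $\Gamma_{\mathbf N}$, move $\xi$ and $\eta$ by
less than $\frac18$. Then $\zeta$ moves by less than $\frac14$, and $\Omega$
changes by $O(N^a)$. Hence, by Lemma \ref{lem:res},
\[
\sum_{\Gamma_{\mathbf N}}\frac{g_1g_2g_3}{(N^a+|\Omega|)^{\beta}}
\lesssim\int_\Gamma\frac{G_1G_2G_3}{(1+|\Omega|)^{\beta}}
\lesssim K^{\frac n2-\beta}N^{-a\beta}\prod_{j=1}^3\|g_j\|_{\ell^2}.
\]
Since $N^a+|\Omega|\le N^{a-1}(N+|\Omega|)$, this implies \eqref{eq:resT}. \qed

\subsection{Proof of Theorem \ref{thm:T} in anisotropic spaces}
Let $n=a=2$. Define $A_M$ with $|\xi_1|$ in place of $|\xi|$, and let $\chi_M$
depend on $\xi_1$ only. The symbols $\xi_1$ and $b_M$ obey the same bounds as
before. They vanish where $\xi_1=\eta_1=\zeta_1=0$, so it is enough to prove
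\eqref{eq:resT} with these points omitted.

By symmetry assume $|\xi_1|,|\eta_1|\le|\zeta_1|$, so that $|\zeta_1|>N/2$. For
fixed $\zeta$ there are $O(K)$ values of $\xi_1$. For each of them, $\Omega$ is a
quadratic polynomial in $\xi_2$ with leading coefficient $-\zeta_1$. If $z_1,z_2$
are its roots, then $|\Omega|\ge|\zeta_1|\min_j|\xi_2-\operatorname{Re}z_j|^2$.
Since $\beta>\frac14$,
\[
\sum_\xi(N+|\Omega|)^{-2\beta}\lesssim KN^{-2\beta}\le K^{2-2\beta}N^{-2\beta}.
\]
The Cauchy-Schwarz inequality gives \eqref{eq:resT}, as in \eqref{eq:slice}.

The only step of Section \ref{sec:proof} that needs an addition is the proof of
$T^*>T_R$, because the weights now control only derivatives in $x_1$. Suppose
$T^*\le T_R$, and write $(x,y)=(x_1,x_2)$. On $[0,T^*)$ the norm $\|u\|_{H^{4,0}}$
is bounded by \eqref{eq:apriori}. So is $\|u_y\|_{L^2}$, by case (B) of
\eqref{eq:absorb} with $v=u_y$ and $w=2u$. Since
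$\sum_{\xi\in\Z^2}\xi_1^2/(1+\xi_1^8+\xi_2^2)<\infty$, it follows that
$\|u_x\|_{L^\infty}$ is bounded too. For $Y=\|u_{yy}\|_{L^2}$ the equation gives
\[
\frac{d}{dt}Y^2=\int_{\T^2}\big(u_xu_{yy}^2+4u_yu_{xy}u_{yy}\big)\,dx\,dy .
\]
By the one-dimensional Sobolev inequalities,
\begin{align*}
\|u_yu_{xy}\|_{L^2}&\le\|u_y\|_{L_y^\infty L_x^2}\|u_{xy}\|_{L_y^2L_x^\infty}
\lesssim\|u_y\|_{L^2}^{1/2}\,Y^{1/2}\|u_{xxy}\|_{L^2}\\
&\le\|u_y\|_{L^2}^{1/2}\|\partial_x^4u\|_{L^2}^{1/2}\,Y .
\end{align*}
Gronwall's lemma bounds $Y$, and hence $\|u\|_{H^2}$, on $[0,T^*)$. The isotropic
result with $s=2$ then continues $u$ beyond $T^*$, a contradiction. \qed

\end{document}
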